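\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\SLE}{SLE}
\newtheorem{thm}{Theorem}
\newtheorem{Prop}[thm]{Proposition}
\newtheorem{Lem}[thm]{Lemma}
\newtheorem{Cor}[thm]{Corollary}

\title{Integration cycles for commuting SLEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Systems of $n$ commuting $\SLE_\kappa$'s are encoded by solutions of a holonomic system. Each non-crossing pairing of the $2n$ endpoints selects one solution, its pure partition function. Dub\'edat represented solutions by Euler integrals and raised the problem of finding the cycle that corresponds to a given pairing. We give such a cycle for every pairing and every $\kappa\in(0,8)$, rational or not. Its coefficients are polynomials in $e^{-4\ii\pi/\kappa}$ with non-negative integer coefficients. For $4<\kappa<8$ we also give real cycles. In particular, every crossing probability for critical percolation in a $2n$-gon with alternating boundary colours is an Euler integral over an explicit real cycle with integer multiplicities.

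As a consequence, pure partition functions are meromorphic in $\kappa\in\C\setminus\{0\}$. Off the negative axis, the poles of the family are exactly $12,16,\dots,4n+4$, and they are simple. We also prove that the rank of the system is the Catalan number $C_n$ for every non-zero complex $\kappa$, these resonant values included.
\end{abstract}

\section{Introduction}

When the boundary condition of a critical planar model changes at $2n$ points, $n$ interfaces join these points in pairs. In the scaling limit, one expects Schramm-Loewner Evolutions that can be grown in any order. Dub\'edat showed in \cite{D2} that such commuting SLEs are governed by a solution of a holonomic system, which depends only on $n$ and $\kappa$. Prescribing the pairing $\alpha$ of the endpoints amounts to prescribing boundary conditions for this system. The corresponding solution $Z_\alpha$ is now called a pure partition function.

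In \cite{D}, Dub\'edat proved that Euler integrals of Coulomb gas type (\cite{DF}) solve the system, and proposed cycles for $Z_\alpha$ when $\kappa<8/3$ and $8/\kappa$ is not an integer (see Section 3 for a correction). That article ends with three problems: to find the cycle attached to a general pairing; to find real cycles for percolation, $\kappa=6$; and to prove that the rank of the system is $C_n=\frac1{n+1}\binom{2n}n$. Here we solve the three of them.

Much has been learnt in the meantime. The $Z_\alpha$ exist for all $\kappa\in(0,8)$, and are positive and real-analytic in $\kappa$; see Feng, Liu, Peltola and Wu \cite{FLPW}, where complex analyticity is left open. Integral formulae for all pairings are known for generic $\kappa$. Flores and Kleban \cite{FK} (see also \cite{FLPW}) obtain them by inverting the meander matrix. This matrix is singular at many rational values, among them $\kappa=8/3,3,6$, and there $Z_\alpha$ is only obtained as a limit. The quantum group construction of Kyt\"ol\"a and Peltola \cite{KP} and the conformal block expansion of Karrila, Kyt\"ol\"a and Peltola \cite{KKP2} assume that $\kappa$ is irrational. Other explicit formulae cover $n\le4$ and the nested pairing (Flores, Simmons and Kleban \cite{FSK}), $\kappa=2$ (\cite{KKP1}) and $\kappa=4$ (\cite{PW}). Recently Zhan \cite{Zh} found series expansions for $n=3$.

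Our main result (Theorem \ref{main}) is one formula for all $n$, all $\alpha$ and all $\kappa\in(0,8)$:
$$Z_\alpha=\sum_{\beta}\ \sum_{T}e^{-4\ii\pi|T|/\kappa}\,J_\beta .$$
Here $J_\beta$ is the Euler integral over $n$ loops that come from infinity and circle the right endpoints of the pairing $\beta$, and $T$ runs over the cover-inclusive Dyck tilings of the region between $\alpha$ and $\beta$. No value of $\kappa$ is exceptional, because the $J_\beta$ are related to the $Z_\alpha$ by a unitriangular matrix. For $4<\kappa<8$, Theorem \ref{real} turns this into an integral over real segments with explicit multiplicities, which are integers when $\kappa=6$. Theorem \ref{mero} gives the continuation to complex $\kappa$.

The rank was shown to be $C_n$ for $\kappa\in(0,8)$ in \cite{FK}, under a growth condition. Chen, Huang and Wu \cite{CHW} removed that condition and treated $\kappa=8$. Their analysis of scaling exponents extends to larger $\kappa$ as long as these exponents are distinct, which fails at $\kappa=12,16,\dots,4n+4$. Theorem \ref{rank} covers all $\kappa\neq0$, and these resonant values are its new part.

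Several of our tools come from earlier work. Loops attached to a common base point are used in \cite{FW,KP}, and cycles are related to canonical bases in \cite{FKV}. Dyck tilings and the matrix inversion they perform are due to Kenyon and Wilson \cite{KW} and to Shigechi and Zinn-Justin \cite{SZ}. They were applied to SLE in \cite{KKP1,KKP2,PW}. The Knizhnik-Zamolodchikov form of the system appears in \cite{CHW}, and is of the kind introduced by Matsuo \cite{Ma}. The integrations by parts of Section 7 are modelled on those of Aomoto \cite{Ao}.

Sections 2 and 3 fix notations and recall the probabilistic meaning of $Z_\alpha$. Section 4 introduces the integrals, and Section 5 bounds the rank. In Section 6 we compute boundary values and identify the cycles. Section 7 deals with the dependence on $\kappa$.

\section{Background and notations}

Let $N=2n$ and $\kappa\in\C\setminus\{0\}$. A \emph{solution} is a smooth complex-valued function $Z$ on the chamber $\{x_1<\dots<x_N\}$ that is annihilated by the operators
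\begin{equation}\label{sys}
\left\{\begin{array}{l}
\displaystyle\frac\kappa2\partial_k^2+\sum_{l\ne k}\frac{2\partial_l}{x_l-x_k}+\frac{\kappa-6}{\kappa}\sum_{l\neq k}\frac1{(x_l-x_k)^2},\qquad k=1,\dots,N,\\[4mm]
\sum_k\partial_k,\qquad \sum_kx_k\partial_k-n(1-6/\kappa),\qquad \sum_kx_k^2\partial_k-(1-6/\kappa)\sum_kx_k .
\end{array}\right.
\end{equation}
The \emph{rank} is the dimension of the space of solutions. Throughout,
$$c=4/\kappa,\qquad\sigma=\Re c,\qquad q=-e^{-\ii\pi c},\qquad\Delta=\prod_{k<l}(x_l-x_k).$$
The half-plane $\sigma>1/2$ is the disc $|\kappa-4|<4$, which contains $(0,8)$. The function $\Delta^{c/2}$ is annihilated by the second-order operators. It follows that $Z=\Delta^{c/2}f$ is a solution iff $f$ is annihilated by
\begin{equation}\label{sysf}
\mc D_k=\partial_k^2+c\sum_{l\ne k}\frac{\partial_k-\partial_l}{x_k-x_l},\qquad
\nabla=\sum_k\partial_k,\qquad\Theta-d_n,\qquad K=\sum_kx_k^2\partial_k-\gamma\sum_kx_k,
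\end{equation}
where $\Theta=\sum_kx_k\partial_k$, $\gamma=1-(n+1)c$ and $d_m=m-cm(N-m+1)$. Note that $d_n=n\gamma$.

A \emph{pairing} is a non-crossing partition of $\{1,\dots,N\}$ into pairs, called links. There are $C_n$ pairings. If $\alpha$ is a pairing with the link $\{j,j+1\}$, then $\alpha/j$ is obtained by deleting $j,j+1$ and relabelling the other indices in order. We define $S/j$ in the same way for a subset $S$ of $\{1,\dots,N\}$. When the following limit exists and does not depend on $\xi\in(x_{j-1},x_{j+2})$, we write
$$\ell_jZ=\lim_{x_j,x_{j+1}\to\xi}(x_{j+1}-x_j)^{6/\kappa-1}Z .$$
For $\kappa\in(0,8)$, the pure partition functions are solutions $Z_\alpha$ such that $Z_\varnothing=1$ and, for $1\le j<N$,
\begin{equation}\label{asy}
\ell_jZ_\alpha=\begin{cases}Z_{\alpha/j}&\text{if }\{j,j+1\}\in\alpha,\\0&\text{otherwise.}\end{cases}
\end{equation}
A power-law bound is usually added to the definition. We shall see that (\ref{sys}) and (\ref{asy}) already determine the family.

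For a set $S\subset\{1,\dots,N\}$ with $n$ elements, let $M(S,\alpha)=0$ unless each link of $\alpha$ has exactly one endpoint in $S$. In that case, let $M(S,\alpha)=q^r$, where $r$ is the number of links whose left endpoint is in $S$. If $\{j,j+1\}\in\alpha$, then
\begin{equation}\label{rec}
M(S,\alpha)=\tau_j(S)\,M(S/j,\alpha/j),\qquad
\tau_j(S)=\begin{cases}1&\text{if }j\notin S,\ j+1\in S,\\ q&\text{if }j\in S,\ j+1\notin S,\\0&\text{otherwise.}\end{cases}
\end{equation}
Any term with a factor $\tau_j(S)=0$ is read as $0$. We identify a pairing $\beta$ with the set of its right endpoints, and so obtain a square matrix $M=(M(\beta,\alpha))$. It is unitriangular when pairings are ordered by the sum of their right endpoints.

The inverse of $M$ is known. Draw a pairing as a Dyck path, with an up step at each left endpoint, and write $\alpha\preceq\beta$ if the path $\alpha$ lies weakly below the path $\beta$. The region between the two paths is a union of tilted squares. A Dyck tile is a ribbon of such squares whose centres form a translated Dyck path; a single square is allowed. A tiling by Dyck tiles is \emph{cover-inclusive} if, whenever a tile has a square vertically above a square of another tile, the horizontal extent of the upper tile is contained in that of the lower one. Let $\mc T(\alpha,\beta)$ be the set of these tilings, and $|T|$ the number of tiles of $T$. By (\ref{rec}), $M$ is the weighted incidence matrix of \cite[Section 2]{KKP2} with constant tile weight $-q$. Hence \cite[Theorem 2.9]{KKP1} (see also \cite{KW,SZ}) gives
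\begin{equation}\label{inv}
M^{-1}(\alpha,\beta)=\sum_{T\in\mc T(\alpha,\beta)}(-q)^{|T|}\quad\text{if }\alpha\preceq\beta,\qquad M^{-1}(\alpha,\beta)=0\quad\text{otherwise.}
\end{equation}

Finally, $\la u\ra=1+|u|$, and $\lesssim$ denotes an inequality up to a constant factor.

\section{Probabilistic interpretations}

Two known facts translate our formulae into probabilities. They are used only in Corollaries \ref{soup} and \ref{perc}.

Let $0<\kappa\le8/3$. Take independent chordal $\SLE_\kappa$'s in the upper half-plane along the links of $\alpha$, and $n-1$ independent loop-soups, as in \cite[Section 3.4]{D}. Let $\psi_\alpha$ be the probability that, for $j=2,\dots,n$, the $j$-th curve together with the loops of its soup that it meets avoids the previous curves. By \cite[Theorem 1.1 and Sections 3, 4]{PW},
\begin{equation}\label{psi}
\psi_\alpha=Z_\alpha\prod_{\{a,b\}\in\alpha}|x_b-x_a|^{6/\kappa-1}.
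\end{equation}

Next, consider critical site percolation on the triangular lattice, in a domain conformally equivalent to the half-plane marked at $x_1,\dots,x_N$, with alternating boundary colours. The probability that the interfaces realize the pairing $\alpha$ converges in the scaling limit to $Z_\alpha$, with $\kappa=6$ (see \cite[Section 1.1]{FLPW} and the references there).

The proposition in \cite[Section 6]{D} expresses $\psi_\alpha$ by double loops around the links of $\alpha$. This choice of cycle has to be corrected. For $n=2$, marked points $(0,z,1,\infty)$ and $\alpha=\{\{1,2\},\{3,4\}\}$, it yields
$$(1-z)^{c/2}\,\big|{}_2F_1(c,1-c;2-2c;z)\big|.$$
This is of order $(1-z)^{1-6/\kappa}$ as $z\to1$, hence unbounded. In general, such cycles give the combinations of the $Z_\alpha$ described by the meander matrix (\cite{FK,FLPW}). Corollary \ref{soup} replaces that statement.

\section{Formal solutions}

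For $m\ge0$, consider any local branch of
$$\phi=\prod_{i\le m,\ l\le N}(u_i-x_l)^{-c}\prod_{i<j\le m}(u_j-u_i)^{2c}.$$
The following identities are standard in the Coulomb gas approach (compare \cite{D,KP}). We include the short verification.

\begin{Lem}\label{exact}
(i) $\mc D_k\phi=-c\sum_i\partial_{u_i}\big(\phi/(u_i-x_k)\big)$.\\
(ii) $\nabla\phi=-\sum_i\partial_{u_i}\phi$ and $(\Theta-d_m)\phi=-\sum_i\partial_{u_i}(u_i\phi)$.\\
(iii) $\big(\sum_kx_k^2\partial_k+cm\sum_kx_k\big)\phi=-\sum_i\partial_{u_i}(u_i^2\phi)+\big(2-c(N-2m+2)\big)\big(\sum_iu_i\big)\phi$.\\
(iv) If $m=n$, then $K\phi=\sum_i\partial_{u_i}\big((R_i-u_i^2)\phi\big)$, where $R_i=\prod_l(u_i-x_l)\prod_{j\ne i}(u_i-u_j)^{-2}$.
\end{Lem}

\begin{proof}
After division by $\phi$, both sides of (i) are equal to
$$\sum_i\frac{c(c+1)}{(u_i-x_k)^2}+\sum_{i<j}\frac{2c^2}{(u_i-x_k)(u_j-x_k)}+\sum_i\sum_{l\ne k}\frac{c^2}{(u_i-x_k)(u_i-x_l)}.$$
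Part (ii) says that $\phi$ is translation invariant and homogeneous of degree $d_m-m$. Part (iii) follows from $(a^2\partial_a+b^2\partial_b)\log(a-b)=a+b$. For $m=n$, it gives
$$K\phi=-\sum_i\partial_{u_i}(u_i^2\phi)+(1-c)\Big(2\sum_iu_i-\sum_lx_l\Big)\phi .$$
Now $\partial_{u_i}(R_i\phi)=(1-c)\phi\,\partial_{u_i}R_i$, and $\partial_{u_i}R_i$ is the residue at $z=u_i$ of $\prod_l(z-x_l)\prod_j(z-u_j)^{-2}$. Expanding at infinity, we see that these residues add up to $2\sum u_i-\sum x_l$. This proves (iv).
\end{proof}

We now define the cycles. Let $\delta_s>0$ be at most one third of the distance from $x_s$ to the other marked points. The loop $\mc C_s$ comes down vertically from $x_s+\ii\infty$ to $x_s+\ii\delta_s$, turns once counterclockwise on the circle $|u-x_s|=\delta_s$, and goes back up. For $S\subset\{1,\dots,N\}$ with $n$ elements, let $\mc C_S=\prod_{s\in S}\mc C_s$ and
$$\phi_S=\prod_{s\in S}\Big(\prod_{l\le s}(u_s-x_l)^{-c}\prod_{l>s}(x_l-u_s)^{-c}\Big)\prod_{\substack{s,s'\in S\\s<s'}}(u_{s'}-u_s)^{2c}.$$
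The argument of $u_s-x_s$ increases from $\pi/2$ to $5\pi/2$ along $\mc C_s$. All the other differences have positive real part on $\mc C_S$, and we take their principal powers. For $\sigma\geq0$, the inequality $|u-u'|\le\la u\ra\la u'\ra$ gives
\begin{equation}\label{bound}
|\phi_S|\lesssim\prod_{s\in S}\la u_s\ra^{-N\sigma+2(n-1)\sigma}=\prod_{s\in S}\la u_s\ra^{-2\sigma}\quad\text{on }\mc C_S .
\end{equation}
So $\phi_S$ is integrable when $\sigma>1/2$.

The case $n=1$, $(x_1,x_2)=(0,1)$, fixes the normalization:
\begin{equation}\label{beta}
\int_{\mc C_2}v^{-c}(v-1)^{-c}dv=b,\qquad\int_{\mc C_1}v^{-c}(1-v)^{-c}dv=qb,\qquad\text{where }b=2\ii\pi q\,\frac{\Gamma(2c-1)}{\Gamma(c)^2}.
\end{equation}
Indeed, for $1/2<c<1$ each loop may be replaced with its outgoing ray, counted $e^{-2\ii\pi c}-1$ times. Rotate the rays to $(1,\infty)$ and to $e^{\ii\pi}(0,\infty)$ respectively. The ray integrals are then $B(1-c,2c-1)$ and $e^{\ii\pi(1-c)}B(1-c,2c-1)$, and $b=(e^{-2\ii\pi c}-1)B(1-c,2c-1)$ by the reflection formula. The identities extend analytically to $\sigma>1/2$, where $b$ has no zero and no pole. We set $J_\varnothing=1$ and
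$$J_S=b^{-n}\Delta^{c/2}\int_{\mc C_S}\phi_S\,d{\bf u}.$$

\begin{Lem}\label{sol}
For $\sigma>1/2$, $J_S$ is a solution, and it is holomorphic in $c$.
\end{Lem}

\begin{proof}
By (\ref{bound}) and Cauchy's theorem in one variable at a time, the integral does not depend on the radii, and the cycle may be kept fixed when ${\bf x}$ moves slightly. So the integral is holomorphic in $({\bf x},c)$, for ${\bf x}$ in a complex neighbourhood of any point of the chamber. By Lemma \ref{exact}, each operator in (\ref{sysf}) maps $\phi_S$ to a sum of terms $\partial_{u_s}(R\phi_S)$. The rational functions $R$ are regular on $\mc C_S$, and they grow polynomially there, with a degree that does not depend on $c$. These terms integrate to zero when $\sigma$ is large. The equations extend to $\sigma>1/2$ by analyticity.
\end{proof}

\section{A bound on the rank}

We first put the system in Pfaffian form. Let $V$ be the space of polynomials in $\zeta_1,\dots,\zeta_N$ of degree at most one in each variable. For $F\in V$, let $F_I$ be the coefficient of $\prod_{k\in I}\zeta_k$, and $F^{(m)}$ the part of degree $m$. Let $P_{kl}$ exchange $\zeta_k$ and $\zeta_l$, and put
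$$E_k=\partial/\partial\zeta_k,\qquad E=\sum_kE_k,\qquad X=\sum_kx_kE_k.$$
Classically, $\ker E=U_0\oplus\dots\oplus U_n$, where the part $U_m$ of degree $m$ is the irreducible representation $(N-m,m)$ of the symmetric group. The operator $\sum_{k<l}(1-P_{kl})$ acts on $U_m$ as $m(N-m+1)$, and $\dim U_n=C_n$. Consider the Knizhnik-Zamolodchikov system
\begin{equation}\label{KZ}
\partial_kF=\Big(E_k-c\sum_{l\ne k}\frac{1-P_{kl}}{x_k-x_l}\Big)F,\qquad k=1,\dots,N.
\end{equation}
It is integrable, because $[E_k,E_l]=[P_{kl},E_k+E_l]=[P_{kl},P_{kj}+P_{lj}]=0$ and disjoint transpositions commute. So it has $2^N$ independent solutions.

If $F$ solves (\ref{KZ}) and $f=F_\varnothing$, then $\partial_kf=F_{\{k\}}$, and the equation for $\partial_kF_{\{k\}}$ reads $\mc D_kf=0$. The map $F\mapsto f$ is injective, since (\ref{KZ}) expresses $F^{(m+1)}$ in terms of $F^{(m)}$ and its derivatives. Conversely, the equations $\mc D_kf=0$ express every derivative of $f$ through the $2^N$ square-free ones, by induction on the order. So they have at most $2^N$ independent solutions (as in \cite[Section 3.1]{D}), and $F\mapsto f$ is a bijection onto their solution space.

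\begin{Prop}\label{upper}
For every $\kappa\in\C\setminus\{0\}$, the rank of (\ref{sys}) is at most $C_n$.
\end{Prop}

\begin{proof}
Let $\mc S$ be the space of functions annihilated by $\nabla$ and the $\mc D_k$. Since $\nabla F=EF$, it corresponds to the solutions of (\ref{KZ}) with values in $\ker E$. The coefficients of (\ref{KZ}) preserve each sum $U_0\oplus\dots\oplus U_m$. This filters $\mc S$. The $m$-th quotient $\mc W_m$ is the space of $U_m$-valued solutions of (\ref{KZ}) with the terms $E_k$ removed.

If $F$ solves (\ref{KZ}), so does $\sum_m\lambda^mF^{(m)}(\lambda{\bf x})$. Differentiating at $\lambda=1$, we find that for $f\in\mc S$, the solution of (\ref{KZ}) attached to $\Theta f$ has components
\begin{equation}\label{euler}
d_mF^{(m)}+XF^{(m+1)} .
\end{equation}
Thus $\Theta$ acts on $\mc W_m$ as the scalar $d_m$. Let $H=\ker(\Theta-d_n)\subset\mc S$. We have
\begin{equation}\label{gap}
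d_n-d_{n-r}=r\big(1-c(r+1)\big).
\end{equation}
So if $1/c\notin\{2,\dots,n+1\}$, then $\dim H=\dim\mc W_n=C_n$ and we are done. Up to this point, the argument is essentially that of \cite{CHW}.

\medskip\noindent\emph{Monodromy in the resonant case.} Let $c=1/h$ with $h\in\{2,\dots,n+1\}$, and put $m=n-h+1$. By (\ref{gap}), $d_j=d_n$ iff $j\in\{n,m\}$, and $d_j=d_n+1$ iff $j=m-1$.

The braid group acts on $\mc S$ by analytic continuation and permutation of the variables. This action preserves the filtration and commutes with the symmetric operators $\Theta$ and $K$. We use two known results.

First, the action on $\mc W_j$ factors through the Hecke algebra whose parameter is $e^{\pm2\ii\pi c}$, here a primitive $h$-th root of unity. It has the same composition factors as the Specht module $(N-j,j)$, which is the Temperley-Lieb standard module with $j$ links (\cite[Sections 5, 6]{GGOR}).

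Second, suppose that $h$ does not divide $N-2j+1$. Then this standard module has composition factors $L_j$ and $L_{j'}$, where $N-2j'+1$ is the mirror image of $N-2j+1$ in the next multiple of $h$ (\cite[Section 7]{RSA}). Here $L_j=0$ if $j<0$, and $L_n=0$ if $h=2$. The other $L_j$ are simple and pairwise non-isomorphic. In the Grothendieck group, we get
$$[\mc W_n]=[L_n]+[L_m],\qquad[\mc W_m]=[L_m]+[L_{m-1}],\qquad[\mc W_{m-1}]=[L_{m-1}]+[L_{m-h}].$$

\medskip\noindent\emph{The scaling equation.} The generalized eigenspace of $\Theta$ for $d_n$ has the submodule $\mc W_m$, with quotient $\mc W_n$. On it, $\Theta-d_n$ induces a morphism $\mc W_n\to\mc W_m$.

This morphism is not zero. Otherwise $H$ would map onto $\mc W_n$. By (\ref{euler}), elements of $H$ satisfy $XF^{(j+1)}=(d_n-d_j)F^{(j)}$, hence $X^{h-1}F^{(n)}=0$. So $X^{h-1}$ would vanish on $U_n$. But $h-1\le n$, and $X^n$ maps $\prod_i(\zeta_{2i}-\zeta_{2i-1})\in U_n$ to $n!\prod_i(x_{2i}-x_{2i-1})\ne0$.

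The image of the morphism is therefore $L_m$, the only common factor of $\mc W_n$ and $\mc W_m$. Hence
$$[H]=[L_n]+[L_m]+[L_{m-1}],\qquad\dim H=C_n+\dim L_{m-1}.$$
This settles the case $m=0$. From now on $m\geq1$.

\medskip\noindent\emph{The equation $Kf=0$.} A direct computation gives
$$[\mc D_k,K]=4x_k\mc D_k+3c\nabla,\qquad[\nabla,K]=2(\Theta-d_n),\qquad[\Theta,K]=K .$$
So $K$ is a morphism from $H$ to the $(d_n+1)$-eigenspace of $\Theta$ in $\mc S$, which is isomorphic to $\mc W_{m-1}$. The only common factor of these two modules is $L_{m-1}$. If $K$ is not zero on $H$, its kernel thus has dimension $C_n$, as required.

It remains to find $f\in H$ with $Kf\ne0$. Let $f=\int\phi\,d{\bf u}$, with $m$ variables on disjoint contours. For $i<m$, $u_i$ runs over a Pochhammer double loop around $x_{2i-1},x_{2i}$. The variable $u_m$ comes from $+\infty$ along the real axis, circles $x_N$ and returns. Since $c(N-2m+2)=2$, we have $\phi=O(u_m^{-2})$ at infinity. By Lemma \ref{exact} (i) and (ii), $f\in H$.

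Since $\gamma=-cm$, Lemma \ref{exact} (iii) reads $K\phi=-\sum_i\partial_{u_i}(u_i^2\phi)$. Only the two ends of the last contour contribute to the integral. Up to a phase, $Kf$ is therefore $1-e^{-2\ii\pi c}$ times the integral in $m-1$ variables over the double loops. As $0<c<1$, the latter is a non-zero multiple of the integral of $|\phi|$ over $\prod_{i<m}(x_{2i-1},x_{2i})$, and it is $1$ if $m=1$. So $Kf\neq0$.
\end{proof}

\section{Explicit solutions}

\subsection{Boundary values}

The functions $J_S$ behave simply when any two neighbouring points merge. The only delicate case is the one where both points carry a loop.

\begin{Lem}\label{collapse}
For $\sigma>1/2$ and $1\le j<N$, we have $\ell_jJ_S=\tau_j(S)\,J_{S/j}$.
\end{Lem}

\begin{proof}
Let $\eps=x_{j+1}-x_j$, $A=S\cap\{j,j+1\}$ and $r=|A|$. Take the radius $\eps/3$ for the loops indexed by $A$, and fixed radii for the others. Let $\hat\Delta$ be the Vandermonde product of the $N-2$ remaining points, and $\rho=\prod_{l\ne j,j+1}|x_l-\xi|$. Then
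$$\eps^{6/\kappa-1}\Delta^{c/2}\sim\eps^{2c-1}\rho^c\hat\Delta^{c/2}.$$
So we have to find the limit of $\eps^{2c-1}\int\phi_S\,d{\bf u}$.

Write $\phi_S=\Lambda\Psi$, where $\Lambda$ collects the factors that involve only $x_j$, $x_{j+1}$ and the $u_s$ with $s\in A$. The function $\Psi$ is continuous up to $\eps=0$. As in (\ref{bound}), and uniformly in $\eps$,
\begin{equation}\label{Psi}
|\Psi|\lesssim\prod_{s\in S\setminus A}\la u_s\ra^{-2\sigma}\prod_{s\in A}\la u_s\ra^{-2\sigma(r-1)} .
\end{equation}

\emph{Case $r=0$.} The integral stays bounded and $\eps^{2c-1}\to0$.

\emph{Case $r=1$.} Let $A=\{s\}$ and $u_s=x_j+\eps v$. Then $\eps^{2c-1}\Lambda\,du_s$ is exactly the first form in (\ref{beta}) if $s=j+1$, and the second if $s=j$, on a fixed loop. For fixed $v$, $u_s$ tends to $\xi$. For $s'\in S\setminus A$, the factor $(\pm(u_{s'}-u_s))^{2c}$ then cancels the two factors that link $u_{s'}$ to $x_j$ and $x_{j+1}$. So $\Psi\to\rho^{-c}\phi_{S/j}$. By (\ref{Psi}) and dominated convergence, the limit is $\tau_j(S)\,b\,\rho^{-c}\int\phi_{S/j}$, as claimed.

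\emph{Case $r=2$.} Now $\Psi$ is symmetric in $u_j,u_{j+1}$, and
$$\Lambda=(u_j-x_j)^{-c}(x_{j+1}-u_j)^{-c}(u_{j+1}-x_j)^{-c}(u_{j+1}-x_{j+1})^{-c}(u_{j+1}-u_j)^{2c}.$$
Let $a=|u_j-x_j|$ and $a'=|u_{j+1}-x_{j+1}|$; both are at least $\eps/3$. We have $|x_{j+1}-u_j|\ge a$, $|u_{j+1}-x_j|\ge a'$ and $|u_{j+1}-u_j|\le5\max(a,a')$. Hence $|\Lambda|\lesssim\min(a,a')^{-2\sigma}$.

On the part of the cycle where $a\le a'$, put $u_j=x_j+\eps v$. With the factor $\eps^{2c-1}$ and the Jacobian included, the integrand is
$$\lesssim|v|^{-2\sigma}\prod_{s\in S\setminus\{j\}}\la u_s\ra^{-2\sigma}.$$
So the small circle of $\mc C_{j+1}$ contributes $O(\eps)$, and dominated convergence applies on the ray $u_{j+1}=x_{j+1}+\ii t$. For fixed $v$ and $t>0$, the condition $a\le a'$ holds for small $\eps$. With principal powers, the three factors of $\Lambda$ that contain $u_{j+1}$ tend to $(\ii t)^{-c}(\ii t)^{-c}(\ii t)^{2c}=1$. By (\ref{beta}), this part converges to $qb\,Q$, where
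$$Q=(e^{-2\ii\pi c}-1)\int_0^\infty\ii\,dt\int_{\mc C_{S\setminus A}}\Psi\big|_{x_j=x_{j+1}=\xi,\ \{u_j,u_{j+1}\}=\{\xi,\xi+\ii t\}}\ \prod_{s\in S\setminus A}du_s .$$

On the part where $a'<a$, put $u_{j+1}=x_j+\eps v$ and $u_j=x_j+\ii t$, and argue in the same way. The three factors that contain $u_j$ tend to $(\ii t)^{-c}(-\ii t)^{-c}(-\ii t)^{2c}=e^{-\ii\pi c}=-q$, and the integral in $v$ is $b$. This part converges to $-qb\,Q$. The two limits cancel.
\end{proof}

\subsection{The cycle of a pairing}

Recall that a pairing $\beta$ is identified with the set of its right endpoints, which defines $J_\beta$.

\begin{thm}\label{main}
Let $|\kappa-4|<4$; in particular, $\kappa$ may be any point of $(0,8)$. There is a unique family of solutions that satisfies $Z_\varnothing=1$ and (\ref{asy}). It is given by
\begin{equation}\label{formula}
Z_\alpha=\left(\frac{\Gamma(4/\kappa)^2}{2\ii\pi q\,\Gamma(8/\kappa-1)}\right)^{n}\Delta^{2/\kappa}\sum_{\beta\succeq\alpha}\ \sum_{T\in\mc T(\alpha,\beta)}e^{-4\ii\pi|T|/\kappa}\int_{\mc C_\beta}\phi_\beta\,d{\bf u}.
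\end{equation}
For each $n$, both $(Z_\alpha)$ and $(J_\beta)$ are bases of the space of solutions. Moreover, for every set $S$ with $n$ elements,
\begin{equation}\label{fomin}
J_S=\sum_\alpha M(S,\alpha)Z_\alpha .
\end{equation}
\end{thm}

\begin{proof}
Any pairing $\alpha$ can be reduced to the empty one by successive deletions of links of the form $\{j,j+1\}$. By Lemma \ref{collapse}, the corresponding composition of limits $\ell_j$ is a linear form $\ell_\alpha$ on the span of the $J_S$. By (\ref{rec}), $\ell_\alpha J_S=M(S,\alpha)$. In particular, $\ell_\alpha$ does not depend on the order of the deletions.

Since $M$ is invertible, the $C_n$ solutions $J_\beta$ are independent. By Proposition \ref{upper}, they are a basis. Define $Z_\alpha=\sum_\beta M^{-1}(\alpha,\beta)J_\beta$; by (\ref{inv}), this is (\ref{formula}). Then $\ell_{\alpha'}Z_\alpha=\delta_{\alpha,\alpha'}$. So the $Z_\alpha$ form the basis dual to the $\ell_\alpha$, and (\ref{fomin}) follows.

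Let us check (\ref{asy}). By Lemma \ref{collapse}, $\ell_jZ_\alpha$ exists and is a solution in $N-2$ variables. Let $\eta$ be a pairing with $n-1$ links, and let $\eta'$ be the pairing with $\{j,j+1\}\in\eta'$ and $\eta'/j=\eta$. Then $\ell_\eta(\ell_jZ_\alpha)=\ell_{\eta'}Z_\alpha=\delta_{\alpha,\eta'}$. These numbers are the coordinates of $\ell_jZ_\alpha$ in the basis $(Z_\eta)$, which proves (\ref{asy}).

Conversely, any family of solutions with $Z_\varnothing=1$ and (\ref{asy}) satisfies $\ell_{\alpha'}Z_\alpha=\delta_{\alpha,\alpha'}$. This gives uniqueness.
\end{proof}

Together with (\ref{psi}), this gives:

\begin{Cor}\label{soup}
For every $\kappa\in(0,8/3]$, including the values where $8/\kappa$ is an integer, and for every pairing $\alpha$, the non-intersection probability $\psi_\alpha$ is the right-hand side of (\ref{formula}) multiplied by $\prod_{\{k,l\}\in\alpha}|x_l-x_k|^{6/\kappa-1}$.
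\end{Cor}

One integration disappears when $x_N=L$ is sent to infinity. Note that $N\in\beta$ for every pairing $\beta$. Take $\delta_N=L/4$ and put $u_N=Lv$. For $s\ne N$,
$$|u_N-u_s|^{2\sigma}|L-u_s|^{-\sigma}\lesssim L^\sigma|v|^{2\sigma}\la u_s\ra^\sigma,$$
while the factors that contain neither $x_N$ nor $u_N$ are $\lesssim\prod_{s\neq N}\la u_s\ra^{-3\sigma}$. So dominated convergence applies, and the integral in $v$ tends to $b$. Thus $L^{6/\kappa-1}J_\beta$ converges to the same expression formed with the $2n-1$ remaining points, the $n-1$ remaining loops and the constant $b^{1-n}$. Its integrand is that of \cite[Section 5]{D} with $x_{2n}=\infty$.

\subsection{Real cycles}

In this subsection $4<\kappa<8$, that is, $1/2<c<1$. Let $p=e^{\ii\pi c}=-1/q$ and
$$[m]=\frac{p^m-p^{-m}}{p-p^{-1}}=\frac{\sin(4\pi m/\kappa)}{\sin(4\pi/\kappa)} .$$
For integers $0\le k_1\le\dots\le k_n\le N$, define $w_\varnothing=1$ and
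\begin{equation}\label{weights}
w_\alpha(k_1,\dots,k_n)=\sum_{j<k_1:\ \{j,j+1\}\in\alpha}[k_1-j]\ w_{\alpha/j}(k_2-2,\dots,k_n-2).
\end{equation}
Explicitly,
$$w_\alpha(k_1,\dots,k_n)=\sum_{(j_1,\dots,j_n)}\ \prod_{r=1}^n\big[\max(k_r-2r+2-j_r,0)\big].$$
The sum is over all the ways of emptying $\alpha$, where the link deleted at step $r$ is $\{j_r,j_r+1\}$ in the current labelling. For a real number $v$, let $k(v)$ be the number of marked points to the left of $v$.

\begin{thm}\label{real}
For $4<\kappa<8$ and every pairing $\alpha$,
$$Z_\alpha=\frac{\Delta^{2/\kappa}}{B(1-\frac4\kappa,\frac8\kappa-1)^n}\int_{v_1<\dots<v_n}w_\alpha\big(k(v_1),\dots,k(v_n)\big)\prod_{r,l}|v_r-x_l|^{-4/\kappa}\prod_{r<r'}(v_{r'}-v_r)^{8/\kappa}\,d{\bf v},$$
and the integral converges absolutely.
\end{thm}

\begin{proof}
Let $S$ be the set of right endpoints of a pairing. We first write $J_S$ as a real integral, and then expand its multiplicities in terms of the $w_\alpha$.

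\emph{Rotation of the rays.} Since $c<1$, the circles can be shrunk to points. So $J_S$ is $B(1-c,2c-1)^{-n}\Delta^{c/2}$ times the integral of $\phi_S$, with principal powers, over the rays $u_s=x_s+\lambda t_s$, $t_s>0$, where $\lambda=\ii$. For $\Im\lambda>0$, none of the differences in $\phi_S$ meets $(-\infty,0]$. The integral is thus holomorphic in $\lambda$. It is invariant under positive dilations of $\lambda$, so it is constant.

Let $\lambda=e^{\ii\theta}$ and $\theta\searrow0$. For $l\le s$ we have $|u_s-x_l|\ge\max(t_s,x_s-x_l)$. For $l>s$ we have $|u_s-x_l|\ge|t_s-(x_l-x_s)|$. This bounds $|\phi_S|$ by a product of functions of the $t_s$, each with distinct singularities of order $c<1$ and decay $t_s^{-2c}$. So we may pass to the limit. A difference $x_l-u_s$ or $u_{s'}-u_s$ that becomes negative does so with argument $-\pi$. It contributes a phase $p$ or $p^{-2}$ respectively.

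Fix $v_1<\dots<v_n$ and let $k_r=k(v_r)$. We sum the phases over the assignments $u_{s_r}=v_r$, where $(s_1,\dots,s_n)$ is an ordering of $S$ with $s_r\le k_r$. The phase of an assignment is $p$ to the power
$$\sum_r(k_r-s_r)-2\,\#\{r<r':s_r>s_{r'}\}.$$
Let $\nu(k)=|S\cap[1,k]|$ and $h_r=\nu(k_r)-r+1$. Once $s_1,\dots,s_{r-1}$ are chosen, there are $h_r$ choices for $s_r$. They create $0,1,\dots,h_r-1$ inversions with later indices. Since $\sum_{i<h}p^{-2i}=p^{1-h}[h]$, the total is
$$\omega_S(k_1,\dots,k_n)=p^{e}\prod_r[h_r],\qquad e=\sum_r(k_r-h_r+1)-\sum_{s\in S}s .$$
If there is no assignment, some $h_r$ vanishes and the formula still holds. So $J_S$ is given by the expression in the theorem, with $\omega_S$ in place of $w_\alpha$.

\emph{A recursion for $\omega_S$.} Write $k=k_1$. We claim that
\begin{equation}\label{omega}
\omega_S(k_1,\dots,k_n)=\sum_{1\le j<k}[k-j]\,\tau_j(S)\,\omega_{S/j}(k_2-2,\dots,k_n-2).
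\end{equation}
Let $j<k$ with $\tau_j(S)\ne0$, and let $s$ be the element of $S\cap\{j,j+1\}$. Passing to $S/j$ and $(k_2-2,\dots,k_n-2)$ leaves $h_2,\dots,h_n$ unchanged. It lowers the sum of the elements of $S$ by $s+2(n-\nu(j+1))$. So it replaces $e$ with $e-k+\nu(k)+1+s-2\nu(j+1)$. Let $\chi_j$ be the indicator of $j\in S$. Using $q=-1/p$, we get for all $j<k$
$$\tau_j(S)\,\omega_{S/j}(k_2-2,\dots,k_n-2)=(\chi_{j+1}-\chi_j)\,p^{j-2\nu(j)}\ p^{e-k+\nu(k)}\prod_{r\ge2}[h_r].$$
Put $g_j=(p-p^{-1})[k-j]p^{j-2\nu(j)}=p^{k-2\nu(j)}-p^{2(j-\nu(j))-k}$. We have $g_k=0$ and $\chi_1=0$. Also, $j-\nu(j)$ takes the same value at $j-1$ and at $j$ when $j\in S$. Summation by parts gives
$$\sum_{1\le j<k}(\chi_{j+1}-\chi_j)g_j=\sum_{j\in S,\,j\le k}(g_{j-1}-g_j)=p^k-p^{k-2\nu(k)}=(p-p^{-1})\,p^{k-\nu(k)}[h_1].$$
This proves (\ref{omega}).

When $\tau_j(S)\ne0$, $S/j$ is again the set of right endpoints of a pairing, since deleting a peak or a valley of a Dyck path leaves a Dyck path. By (\ref{rec}) and (\ref{weights}), the sums $\sum_\alpha M(S,\alpha)w_\alpha$ also satisfy (\ref{omega}). By induction on $n$, they are equal to $\omega_S$. Hence $w_\alpha=\sum_\beta M^{-1}(\alpha,\beta)\omega_\beta$, and Theorem \ref{main} concludes the proof.
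\end{proof}

For $\kappa=6$, $[m]$ equals $0,1,-1$ when $m\equiv0,1,2$ modulo $3$. So the $w_\alpha$ are integers.

\begin{Cor}\label{perc}
For critical percolation with alternating boundary colours, the limiting probability of the pairing $\alpha$ is
$$\left(\frac{\Gamma(2/3)}{\Gamma(1/3)^2}\right)^n\Delta^{1/3}\sum_{2\le k_1\le\dots\le k_n\le N}w_\alpha(k_1,\dots,k_n)\int\prod_{r,l}|v_r-x_l|^{-2/3}\prod_{r<r'}(v_{r'}-v_r)^{4/3}\,d{\bf v}.$$
The integral is over $v_1<\dots<v_n$ with $x_{k_r}<v_r<x_{k_r+1}$, where $x_{N+1}=+\infty$.
\end{Cor}

\subsection{Some particular cases}

The nested pairing is maximal for $\preceq$, so its partition function is the single integral $J_{\{n+1,\dots,2n\}}$ (compare \cite{FSK}). At the other extreme, for $n=3$,
$$Z_{\{12,34,56\}}=J_{246}-qJ_{346}-qJ_{256}+q^2J_{356}-(q+q^3)J_{456}.$$

For $n=2$, the multiplicities vanish unless $(k_1,k_2)$ is $(2,4)$, $(3,4)$ or $(4,4)$. They are then $1,[2],[2]^2$ for $\{12,34\}$, and $0,1,[2]$ for $\{14,23\}$. At $\kappa=6$, this is a form of Cardy's formula.

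For $\kappa=4$, we have $q=1$ and $b=2\ii\pi$, and the loops compute residues:
$$J_S=\Delta^{1/2}\prod_{s\in S,\,l\notin S}|x_s-x_l|^{-1}.$$
Then (\ref{formula}) is the formula of \cite{PW} for level lines of the free field. For $\kappa=2$, we have $q=-1$, and (\ref{fomin}) is the alternating sum that appears in Fomin's formulae (\cite{KKP1}).

\section{Analytic continuation in $\kappa$}

We begin with the rank.

\begin{thm}\label{rank}
For every $n\geq1$ and every $\kappa\in\C\setminus\{0\}$, the rank of (\ref{sys}) is $C_n$.
\end{thm}

\begin{proof}
Fix ${\bf x}^0$ in the chamber. The solution of (\ref{KZ}) with $F({\bf x}^0)=v$ is analytic in ${\bf x}$ and entire in $c$. The three first-order equations in (\ref{sysf}) hold for $F_\varnothing$ iff all the Taylor coefficients of their left-hand sides vanish at ${\bf x}^0$. These coefficients are linear forms in $v\in V$ that are entire in $c$. By Theorem \ref{main}, their minors of size $2^N-C_n+1$ vanish for $\sigma>1/2$, hence for all $c$. So the rank is at least $C_n$. Proposition \ref{upper} gives the reverse inequality.
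\end{proof}

Since the coefficients in (\ref{formula}) have no denominators, the continuation of $Z_\alpha$ reduces to that of a single integral. The only obstruction is convergence at infinity.

\begin{Lem}\label{entire}
The function $\prod_{h=2}^{n+1}\Gamma(hc-1)^{-1}\int_{\mc C_S}\phi_S\,d{\bf u}$ extends to an entire function of $c$, jointly analytic in $({\bf x},c)$.
\end{Lem}

\begin{proof}
Work near a point of the chamber, with a fixed cycle, and number the variables $u_1,\dots,u_n$. Choose $z$ at positive distance from the loops, and set $y_i=1/(u_i-z)$ and $Y=y_1\cdots y_n$. Let $\mc R$ be the algebra generated by $c$, the $x_l$, the $y_i$ and the functions
$$\big(1+(z-x_l)y_i\big)^{-1}=\frac{u_i-z}{u_i-x_l}.$$
Its elements are bounded on the cycle, locally uniformly in $({\bf x},c)$. It is stable under $\partial_{y_i}$, under permutations of the $y_i$, and under the divided differences $g\mapsto(g-g^{ij})/(y_i-y_j)$, where $g^{ij}$ is $g$ with $y_i$ and $y_j$ exchanged. Writing $\phi_S\,d{\bf u}=\Phi\,d{\bf y}$, we have
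$$\partial_{y_i}\log\Phi=\frac{2c-2}{y_i}+\eta_i+\sum_{j\ne i}\frac{2c}{y_i-y_j},\qquad\eta_i=-c\sum_l\frac{z-x_l}{1+(z-x_l)y_i}\in\mc R .$$

For a rational function $G$, let $I(G)$ be the integral over the cycle of $\Phi\,d{\bf y}$ times the average of $G$ over the permutations of the $y_i$. Assume for now that $\sigma$ is large. Permutations of the variables permute the above logarithmic derivatives. So integration by parts gives $I(\partial_{y_i}G+G\,\partial_{y_i}\log\Phi)=0$ for $G\in\mc R$.

Apply this to $G=Y^\mu y_1\cdots y_i\,g$, where $\mu\ge0$ is an integer and $g\in\mc R$ is symmetric in $y_i,\dots,y_n$. For $j>i$, the symmetrization allows us to replace $2y_i/(y_i-y_j)$ with $1$. For $j<i$, it allows us to replace $2g/(y_i-y_j)$ with $(g-g^{ij})/(y_i-y_j)$. We obtain
$$\big((n-i+2)c-1+\mu\big)\,I(Y^\mu y_1\cdots y_{i-1}\,g)=I(Y^\mu y_1\cdots y_i\,g'),\qquad g'=-\partial_{y_i}g-\eta_ig-c\sum_{j<i}\frac{g-g^{ij}}{y_i-y_j}.$$
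The function $g'$ lies in $\mc R$ and is symmetric in $y_{i+1},\dots,y_n$.

Start from $g=1$ and $\mu=0$. Use this identity for $i=1,\dots,n$, symmetrize the result, and repeat with $\mu=1,2,\dots$. After $\mu$ rounds we get $g_\mu\in\mc R$ such that
$$\frac{I(1)}{\prod_{h=2}^{n+1}\Gamma(hc-1)}=\frac{I(Y^\mu g_\mu)}{\prod_{h=2}^{n+1}\Gamma(hc-1+\mu)} .$$
The loops are at positive distance from one another, so $|\phi_S|\lesssim\prod_i\la u_i\ra^{-N\sigma}$ when $\sigma\le0$. Together with (\ref{bound}), this shows that for $\mu\ge2$ the right-hand side is holomorphic on $\sigma>-(\mu-1)/N$. As $\mu$ is arbitrary, the lemma follows.
\end{proof}

\begin{thm}\label{mero}
Let $n\geq2$. The pure partition functions with $n$ links extend to meromorphic functions of $\kappa\in\C\setminus\{0\}$, jointly with ${\bf x}$. On $\C\setminus(-\infty,0]$:\\
(i) they are holomorphic except for poles of order at most one at $\kappa=12,16,\dots,4n+4$, and they vanish to order at least $n-1$ at $\kappa=8$;\\
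(ii) they form a basis of solutions whenever $\kappa\notin\{8,12,\dots,4n+4\}$;\\
(iii) at each of the points $12,16,\dots,4n+4$, at least one of them has a pole.
\end{thm}

\begin{proof}
By (\ref{formula}) and Lemma \ref{entire}, $Z_\alpha$ is the product of an entire function of $c$ and of
$$\Gamma(c)^{2n}\,\Gamma(2c-1)^{1-n}\prod_{h=3}^{n+1}\Gamma(hc-1).$$
This gives the continuation and (i). The continued functions still solve (\ref{sys}).

For (ii) and (iii), we extend the limits $\ell_j$ to all $c$ with $2c\notin\Z$. As an equation in $\eps=x_{j+1}-x_j$, with $x_j$ fixed, (\ref{KZ}) has a simple pole with residue $-c(1-P_{j,j+1})$. The eigenvalues $0$ and $-2c$ do not differ by an integer. So every solution can be written uniquely as
$$F=G(\eps)\,(v_++\eps^{-2c}v_-),\qquad P_{j,j+1}v_\pm=\pm v_\pm,$$
where the Frobenius matrix $G$ satisfies $G(0)=1$ and is holomorphic in $\eps$, in $c$ and in the other variables. The polynomial $v_-$ has no constant term. Hence $f=f_0(\eps)+\eps^{1-2c}f_1(\eps)$, with $f_0$ and $f_1$ holomorphic at $0$. Define
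$$\ell_j(\Delta^{c/2}f)=f_1(0)\,\lim_{\eps\to0}(\Delta/\eps)^{c/2}.$$
This map is linear, preserves holomorphic dependence on $c$, and agrees with the earlier limit when $\sigma>1/2$. By the identity theorem, (\ref{asy}) holds at every $c$ with $2c\notin\Z$ at which the $Z_\alpha$ with $n$ links are regular. The functions with fewer links are then regular too, since they are obtained by applying the $\ell_j$.

Fix such a $c$. Every non-empty pairing has a link $\{j,j+1\}$. So induction on the number of links shows that a combination $\sum a_\alpha Z_\alpha$ annihilated by all the $\ell_j$ has zero coefficients. In particular, the $Z_\alpha$ are independent, and they form a basis by Theorem \ref{rank}. This proves (ii) when $2c\notin\Z$. The remaining values $c=1,3/2,2,\dots$ are covered by Theorem \ref{main}.

Finally, suppose that no $Z_\alpha$ has a pole at $c=1/h$, where $3\le h\le n+1$. By the above, a solution in $2(h-1)$ variables that is annihilated by all the $\ell_j$ is zero. But for this number of variables $\gamma=0$, so that $f=1$ satisfies (\ref{sysf}). The solution $\Delta^{c/2}$ is annihilated by all the $\ell_j$. This contradiction proves (iii).
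\end{proof}

We have not determined which negative values of $\kappa$ are poles. Also, the multiplicities $w_\alpha$ take both signs, so the known positivity of $Z_\alpha$ cannot be read from Theorem \ref{real}. It would be interesting to know whether real cycles with non-negative multiplicities always exist.

\begin{thebibliography}{99}

\bibitem{Ao} K.~Aomoto. Jacobi polynomials associated with Selberg integrals. \emph{SIAM J. Math. Anal.} 18, 1987.

\bibitem{CHW} M.~Chen, C.~Huang, and H.~Wu. Classification of commutation relation for multi-chordal SLE. arXiv:2610.04362, 2026.

\bibitem{DF} V.~S. Dotsenko and V.~A. Fateev. Conformal algebra and multipoint correlation functions in 2D statistical models. \emph{Nuclear Phys. B} 240, 1984.

\bibitem{D} J.~Dub\'edat. Euler integrals for commuting SLEs. \emph{J. Stat. Phys.} 123, 2006. arXiv:math/0507276.

\bibitem{D2} J.~Dub\'edat. Commutation relations for Schramm-Loewner evolutions. \emph{Comm. Pure Appl. Math.} 60, 2007.

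\bibitem{FW} G.~Felder and C.~Wieczerkowski. Topological representations of the quantum group $U_q(sl_2)$. \emph{Comm. Math. Phys.} 138, 1991.

\bibitem{FLPW} Y.~Feng, M.~Liu, E.~Peltola, and H.~Wu. Multiple SLEs for $\kappa\in(0,8)$: Coulomb gas integrals and pure partition functions. arXiv:2406.06522.

\bibitem{FK} S.~M. Flores and P.~Kleban. A solution space for a system of null-state partial differential equations, Parts 1--4. \emph{Comm. Math. Phys.} 333, 2015.

\bibitem{FSK} S.~M. Flores, J.~J.~H. Simmons, and P.~Kleban. Multiple-SLE connectivity weights for rectangles, hexagons, and octagons. arXiv:1505.07756.

\bibitem{FKV} I.~Frenkel, A.~Kirillov, Jr., and A.~Varchenko. Canonical basis and homology of local systems. \emph{Internat. Math. Res. Notices}, 1997.

\bibitem{GGOR} V.~Ginzburg, N.~Guay, E.~Opdam, and R.~Rouquier. On the category $\mc O$ for rational Cherednik algebras. \emph{Invent. Math.} 154, 2003.

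\bibitem{KKP1} A.~Karrila, K.~Kyt\"ol\"a, and E.~Peltola. Boundary correlations in planar LERW and UST. \emph{Comm. Math. Phys.} 376, 2020. arXiv:1702.03261.

\bibitem{KKP2} A.~Karrila, K.~Kyt\"ol\"a, and E.~Peltola. Conformal blocks, $q$-combinatorics, and quantum group symmetry. \emph{Ann. Inst. Henri Poincar\'e D} 6, 2019. arXiv:1709.00249.

\bibitem{KW} R.~W. Kenyon and D.~B. Wilson. Double-dimer pairings and skew Young diagrams. \emph{Electron. J. Combin.} 18, 2011.

\bibitem{KP} K.~Kyt\"ol\"a and E.~Peltola. Pure partition functions of multiple SLEs. \emph{Comm. Math. Phys.} 346, 2016.

\bibitem{Ma} A.~Matsuo. Integrable connections related to zonal spherical functions. \emph{Invent. Math.} 110, 1992.

\bibitem{PW} E.~Peltola and H.~Wu. Global and local multiple SLEs for $\kappa\le4$ and connection probabilities for level lines of GFF. \emph{Comm. Math. Phys.} 366, 2019.

\bibitem{RSA} D.~Ridout and Y.~Saint-Aubin. Standard modules, induction and the structure of the Temperley-Lieb algebra. \emph{Adv. Theor. Math. Phys.} 18, 2014. arXiv:1204.4505.

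\bibitem{SZ} K.~Shigechi and P.~Zinn-Justin. Path representation of maximal parabolic Kazhdan-Lusztig polynomials. \emph{J. Pure Appl. Algebra} 216, 2012.

\bibitem{Zh} D.~Zhan. Trivariate hypergeometric series formulas for pure partition functions of multiple $3$-$\SLE_\kappa$. arXiv:2606.14038, 2026.

\end{thebibliography}

\end{document}
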